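\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,cite}
\usepackage[left=2.6cm,right=2.7cm,top=2.9cm,bottom=2.9cm]{geometry}
\usepackage[colorlinks=true,urlcolor=blue,citecolor=red,linkcolor=blue]{hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{Prop}[thm]{Proposition}
\newtheorem{Rem}[thm]{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}^{N-1}}
\newcommand{\cs}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title[Singular solutions of critical Hartree equations]{Classification of singular solutions for Hartree equations and systems with Hardy-Littlewood-Sobolev critical exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{35J61, 35B40, 35B53, 34C25}
\keywords{Coupled Hartree system; Isolated singularity; Delaunay solutions; Total positivity.}

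\begin{abstract}
We classify the positive solutions of the critical Hartree equation
$$
-\Delta u=\big(|x|^{-\mu}\ast u^{p}\big)u^{p-1}\ \ \mbox{in}\ \R^N\setminus\{0\},\qquad p=\frac{2N-\mu}{N-2},
$$
when $\mu\geq4$ and $N-\mu$ is a positive even integer. This includes the energy-critical equation ($\mu=4$, $p=2$) in every even dimension $N\geq6$. Apart from the bubbles, the solutions form, up to dilation, a single one-parameter family of Delaunay solutions, and these are nondegenerate. Every solution that blows up at the centre of a punctured ball converges to one of them at a power rate, which proves a conjecture of Andrade, Feng, Piccione and Yang for these exponents. For the strongly coupled energy-critical Hartree system in even dimensions we show that all positive solutions, singular or not, are synchronized, and so obtain their complete list.
\end{abstract}

\maketitle

\begin{center}
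\begin{minipage}{9.5cm}
\small
\tableofcontents
\end{minipage}
\end{center}

\section{Introduction and main results}

The coupled Hartree system
$$
i\partial_t\Psi_j=-\Delta\Psi_j-\alpha_j\big(|x|^{-4}\ast|\Psi_j|^2\big)\Psi_j-\beta\big(|x|^{-4}\ast|\Psi_{3-j}|^2\big)\Psi_j,\qquad j=1,2,
$$
is the energy-critical member of a family of mean field models for two interacting condensates or light beams. Its positive stationary states satisfy
\begin{equation}\label{sys}
\left\{\begin{array}{l}
-\Delta u_1=\alpha_1\big(|x|^{-4}\ast u_1^{2}\big)u_1+\beta\big(|x|^{-4}\ast u_2^{2}\big)u_1,\\[1mm]
-\Delta u_2=\alpha_2\big(|x|^{-4}\ast u_2^{2}\big)u_2+\beta\big(|x|^{-4}\ast u_1^{2}\big)u_2.
\end{array}\right.
\end{equation}
For $\beta>\max\{\alpha_1,\alpha_2\}$, Gao, Liu, Moroz and Yang \cite{GLMY} determined all positive solutions of \eqref{sys} with finite energy. This was the basis of their global compactness lemma and of their existence theorem for the system with potentials. Here we ask for all positive solutions in $\R^N\setminus\{0\}$, with no condition at the origin or at infinity. We ask the same question for the critical Hartree, or Choquard, equation
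\begin{equation}\label{eq}
-\Delta u=\big(|x|^{-\mu}\ast u^{p}\big)u^{p-1},\qquad p=\frac{2N-\mu}{N-2},
\end{equation}
see \cite{MVS} for background. By a \emph{positive solution} in an open set we mean a positive $C^2$ function, or a pair of such functions, for which the convolutions are finite and the equations hold at every point.

For local interactions the answer is classical. Caffarelli, Gidas and Spruck \cite{CGS} showed that the singular positive solutions of $-\Delta u=u^{\frac{N+2}{N-2}}$ in $\R^N\setminus\{0\}$ are radial, that $|x|^{\frac{N-2}{2}}u$ is periodic in $\ln|x|$, and that these \emph{Delaunay solutions} describe every isolated singularity; see also \cite{KMPS}. Once symmetry is known, their classification is a phase plane analysis. No phase plane is available for equations of higher or fractional order, and progress there is recent. We mention Frank and K\"onig \cite{FK} for the biharmonic equation, K\"onig \cite{K} for the polyharmonic equation, Huang, Jiang, Zhou and Zhou \cite{HJZZ} for the critical Lane-Emden system, and \cite{ADDRW,JLX} for the fractional and boundary Yamabe equations. For the local analogue of \eqref{sys}, Chen and Lin \cite{CL} asked whether singular solutions are synchronized, and Chen, Wei and Yang \cite{CWY} found couplings for which they are not.

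Much less is known for \eqref{eq}. Andrade, Feng, Piccione and Yang \cite{AFPY} proved that solutions in $\R^N\setminus\{0\}$ which blow up at the origin are radial. For the local problem
\begin{equation}\label{loc}
-\Delta u=\Big(\int_{B_R}\frac{u^p(y)}{|x-y|^{\mu}}dy\Big)u^{p-1}\ \ \mbox{in}\ B_R\setminus\{0\},\qquad \lim_{x\to0}u(x)=+\infty,
\end{equation}
they obtained an upper bound and asymptotic symmetry. They conjectured \cite[Conjecture 1.5]{AFPY} that \eqref{eq} has nonconstant periodic profiles, and that each solution of \eqref{loc} converges at a power rate to a solution of \eqref{eq} with a constant or periodic profile. In \cite{AFPY2} they constructed profiles of large period for the fractional version of \eqref{eq} and left the classification open.

Before stating our results we recall the regular case. Put
$$
U_{\delta,\bar x}(x)=C_{N,\mu}\Big(\frac{\delta}{\delta^2+|x-\bar x|^2}\Big)^{\frac{N-2}{2}},\qquad
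k_0=\frac{\beta-\alpha_2}{\beta^2-\alpha_1\alpha_2},\qquad l_0=\frac{\beta-\alpha_1}{\beta^2-\alpha_1\alpha_2},
$$
where $\delta>0$, $\bar x\in\R^N$ and $C_{N,\mu}>0$ is chosen so that the \emph{bubble} $U_{\delta,\bar x}$ solves \eqref{eq}.

\begin{Prop}[\cite{DY,Le,GLMY}]\label{reg}
Every positive solution of \eqref{eq} in $\R^N$ is a bubble. If $N\geq5$ and $\beta>\max\{\alpha_1,\alpha_2\}\geq\min\{\alpha_1,\alpha_2\}>0$, then every positive solution of \eqref{sys} in $\R^N$ with $u_1,u_2\in D^{1,2}(\R^N)$ equals $(\sqrt{k_0}U_{\delta,\bar x},\sqrt{l_0}U_{\delta,\bar x})$ for some $\delta$ and $\bar x$, with $\mu=4$.
\end{Prop}

We work under the assumption
\begin{equation}\label{A}
\mu\geq4\qquad\mbox{and}\qquad N-\mu=2m\ \ \mbox{for an integer}\ m\geq1 .
\end{equation}
Then $1<p\leq2$. The energy-critical case $\mu=4$, $p=2$ satisfies \eqref{A} in every even dimension $N\geq6$. Our main result is the following classification.

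\begin{thm}\label{T1}
Assume \eqref{A}. There exist $\eps_*>0$ and positive even functions $v_\eps$ on $\R$, $0<\eps\leq\eps_*$, with $v_\eps(0)=\eps$, such that the positive solutions of \eqref{eq} in $\R^N\setminus\{0\}$ are exactly the bubbles and the functions
$$
u_{\eps,\tau}(x)=|x|^{-\frac{N-2}{2}}v_\eps(\ln|x|+\tau),\qquad 0<\eps\leq\eps_*,\ \ \tau\in\R.
$$
The function $v_{\eps_*}$ is constant. For $\eps<\eps_*$, the function $v_\eps$ has a least period $T_\eps>0$, satisfies $v_\eps'>0$ on $(0,T_\eps/2)$, and depends analytically on $\eps$.
\end{thm}

For the system we can remove the hypotheses of finite energy and of regularity at the origin from Proposition \ref{reg}.

\begin{thm}\label{T2}
Let $N\geq6$ be even and $\beta>\max\{\alpha_1,\alpha_2\}\geq\min\{\alpha_1,\alpha_2\}>0$. The positive solutions of \eqref{sys} in $\R^N\setminus\{0\}$ are exactly the pairs $(\sqrt{k_0}\,u,\sqrt{l_0}\,u)$, where $u=U_{\delta,\bar x}$ or $u=u_{\eps,\tau}$, with $\mu=4$.
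\end{thm}

The Delaunay solutions are nondegenerate in the following sense.

\begin{thm}\label{T3}
Assume \eqref{A} and let $u=u_{\eps,\tau}$. The solutions $\varphi\in C^2(\R^N\setminus\{0\})$ of
$$
-\Delta\varphi=(p-1)\big(|x|^{-\mu}\ast u^p\big)u^{p-2}\varphi+p\big(|x|^{-\mu}\ast(u^{p-1}\varphi)\big)u^{p-1}
$$
for which $|x|^{\frac{N-2}{2}}|\varphi|$ is bounded by a polynomial in $\big|\ln|x|\big|$ are radial and form a space of dimension two. If $\eps<\eps_*$, this space is spanned by $\partial_\tau u_{\eps,\tau}$ and $\partial_\eps u_{\eps,\tau}$.
\end{thm}

Together with Theorem \ref{T1}, the last theorem proves both parts of \cite[Conjecture 1.5]{AFPY} under \eqref{A}.

\begin{thm}\label{T4}
Assume \eqref{A} and let $u$ be a positive solution of \eqref{loc}. Then there exist $\eps\in(0,\eps_*]$, $\tau\in\R$ and $\gamma>0$ such that
$$
u(x)=u_{\eps,\tau}(x)\big(1+O(|x|^\gamma)\big)\qquad\mbox{as}\ x\to0.
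$$
\end{thm}

Under \eqref{A} the radial problem is a Hamiltonian system in $\R^{2m+2}$, and the main difficulty is to show that its bounded orbits fill only a surface. We prove that a singular profile is determined by its value and its derivative at one point. That such a property forces periodicity is an idea of van den Berg \cite{vdB}, which was applied to the biharmonic equation in \cite{FK}. Their proof of it relies on an invariant orthant and corresponds to $m=1$.

For general $m$ we write the equation for the difference of two profiles as a cyclic feedback system in the sense of Mallet-Paret and Smith \cite{MPS}. As in Schwarz's theory of totally positive systems \cite{S}, an exterior power of its flow is positive, and Birkhoff's theorem \cite{B} then separates two consecutive singular values of the flow. The symplectic structure places this gap just above the central pair. The same lemma with the opposite sign of the feedback gives the synchronization in Theorem \ref{T2}. It does not require the profiles to be bounded away from zero.

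\begin{Rem}
{\rm We do not settle the conjecture for all exponents. The parity in \eqref{A} makes the Riesz kernel the fundamental solution of a differential operator, and the inequality $p\leq2$ gives the sign in \eqref{d}. In particular, the case $\mu=4$ with $N$ odd is not covered. For $m=1$ the functions $v_\eps$ are multiples of the classical Delaunay profiles, since $w=v$ reduces \eqref{ode} below to the Yamabe equation.}
\end{Rem}

We use the following notation.
\begin{itemize}
\item $a=\frac{N-2}{2}$ and $\kappa_j=\frac\mu2+2(j-1)$ for $1\leq j\leq m$. Note that $ap=\kappa_1+2m$ and $\kappa_1-(2-p)a=2$.
\item $x=r\vartheta$ with $r=e^t$ and $\vartheta\in\Sp$. A prime denotes the derivative in $t$.
\item $C$ is a positive constant which may change from line to line, and $f\asymp g$ means $C^{-1}g\leq f\leq Cg$.
\end{itemize}

Section 2 reduces the problem to bounded radial profiles. Section 3 contains the uniqueness lemma. Theorems \ref{T1}--\ref{T3} are proved in Section 4 and Theorem \ref{T4} in Section 5. Condition \eqref{A} is in force from now on.

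\section{Preliminaries}

Multiplying the unknowns by a positive constant, we replace $|x|^{-\mu}$ by the fundamental solution $I(x)=C_0|x|^{-\mu}$ of $(-\Delta)^m$. In \eqref{sys} we also divide $u_1$ by $\sqrt{k_0}$ and $u_2$ by $\sqrt{l_0}$. Since $\alpha_1k_0+\beta l_0=\beta k_0+\alpha_2l_0=1$, the system becomes
\begin{equation}\label{sys2}
-\Delta u_i=W_iu_i^{p-1},\qquad W_i=I\ast\big(\theta_iu_1^p+(1-\theta_i)u_2^p\big),\qquad i=1,2,
\end{equation}
where $p=2$, $\theta_1=\alpha_1k_0$, $\theta_2=\beta k_0$ and $0<\theta_1<\theta_2<1$. Equation \eqref{eq} is \eqref{sys2} with $u_1=u_2$. We only consider \eqref{sys2} in these two situations, $p=2$ or $u_1=u_2$.

The first lemma is a variant of the method of moving spheres in integral form; compare \cite{CLO,GLMY} and \cite[Theorem 1.2]{AFPY}.

\begin{lem}\label{sym}
Let $(u_1,u_2)$ be a positive solution of \eqref{sys2} in $\R^N\setminus\{0\}$. Then either $u_1=u_2$ is a bubble, or $u_1$ and $u_2$ are radial. If the solution is bounded near the origin, the first alternative holds.
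\end{lem}

\begin{proof}[\bf Proof.]
Each $u_i$ is positive and superharmonic. Hence it is the sum of the Newton potential of $W_iu_i^{p-1}$, a nonnegative multiple of $|x|^{2-N}$ and a nonnegative constant. The last two terms vanish, because $W_i$ is finite, $p(N-2)>N$ and $\mu<N$.

Fix $x_0\neq0$ and $0<\lambda\leq\lambda_1<|x_0|$. Let $B=B_\lambda(x_0)$, let $x^\lambda$ be the inversion of $x$ in $\partial B$, and put
$$
u_{i,\lambda}(x)=\Big(\frac{\lambda}{|x-x_0|}\Big)^{N-2}u_i(x^\lambda),\qquad W_{i,\lambda}(x)=\Big(\frac{\lambda}{|x-x_0|}\Big)^{\mu}W_i(x^\lambda).
$$
These functions are defined except at two points. We split the integrals along $\partial B$ and invert the outer parts. For $x\in B$ this gives
\begin{equation}\label{ms}
\aligned
(u_{i,\lambda}-u_i)(x)&=C\int_B\mathcal G_{N-2}(x,y)\big(W_{i,\lambda}u_{i,\lambda}^{p-1}-W_iu_i^{p-1}\big)dy,\\
(W_{i,\lambda}-W_i)(x)&=C_0\int_B\mathcal G_{\mu}(x,y)\big(\theta_i(u_{1,\lambda}^p-u_1^p)+(1-\theta_i)(u_{2,\lambda}^p-u_2^p)\big)dy,
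\endaligned
\end{equation}
where $\mathcal G_\nu(x,y)=|x-y|^{-\nu}-(\lambda/|x-x_0|)^\nu|x^\lambda-y|^{-\nu}$ satisfies $0<\mathcal G_\nu\leq|x-y|^{-\nu}$ in $B\times B$.

Let $\Theta_\lambda=\max_i\sup_B(u_i-u_{i,\lambda})^+$, and let $\Sigma_\lambda$ be the subset of $B$ where $u_{i,\lambda}<u_i$ for some $i$. The functions $u_i$, $1/u_i$ and $W_i$ are bounded in $B_{\lambda_1}(x_0)$, and
$$
W_iu_i^{p-1}-W_{i,\lambda}u_{i,\lambda}^{p-1}\leq W_iu_i^{p-2}(u_i-u_{i,\lambda})^++u_i^{p-1}(W_i-W_{i,\lambda})^+ .
$$
Therefore \eqref{ms} implies
$$
\Theta_\lambda\leq C\big(|\Sigma_\lambda|^{2/N}+|\Sigma_\lambda|^{1-\mu/N}\big)\Theta_\lambda .
$$
So $\Theta_\lambda=0$ whenever $|\Sigma_\lambda|$ is small, and in particular for small $\lambda$.

Suppose that $\Theta_\lambda=0$ for all $\lambda\leq\bar\lambda$, where $\bar\lambda<|x_0|$. By \eqref{ms}, either $u_{i,\bar\lambda}\equiv u_i$ for both $i$, or $u_{i,\bar\lambda}>u_i$ in $B_{\bar\lambda}(x_0)$ for both $i$. In the first case $u_i$ extends to a $C^2$ function on $\R^N$ with $u_i=O(|x|^{2-N})$ and $\nabla u_i=O(|x|^{1-N})$ at infinity, and Proposition \ref{reg} applies. In the second case pointwise convergence gives $|\Sigma_\lambda|\to0$ as $\lambda\downarrow\bar\lambda$, so that $\Theta_\lambda=0$ slightly beyond $\bar\lambda$.

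Thus, unless the solution is a bubble, $\Theta_\lambda=0$ for all $x_0\neq0$ and $\lambda<|x_0|$. Take $x_0=se$ with $|e|=1$ and $\lambda=s-h$, and let first $s\to\infty$ and then $h\downarrow0$. We get $u_i(x-2(x\cdot e)e)\geq u_i(x)$ for $x\cdot e>0$. Since $e$ is arbitrary, $u_i$ is radial.

A solution that is bounded near the origin extends to a positive solution in $\R^N$, by the integral representation and elliptic regularity. If it were not a bubble, it would be radial about every point. It would then be constant, which is impossible.
\end{proof}

We pass to the variable $t=\ln r$. If $\mathcal Y_\ell$ is a spherical harmonic of degree $\ell$, then
\begin{equation}\label{P}
(-\Delta)^m\big(r^{-\mu/2}f(t)\mathcal Y_\ell\big)=r^{-ap}(P_\ell f)(t)\mathcal Y_\ell,\qquad P_\ell=\prod_{j=1}^m\big((\kappa_j+\ell)^2-\partial_t^2\big).
\end{equation}
The bounded fundamental solution $K_\ell$ of $P_\ell$ is the convolution of the $m$ functions $\frac{1}{2(\kappa_j+\ell)}e^{-(\kappa_j+\ell)|t|}$. It is positive and decreases with $\ell$. We write $P=P_0$ and $K=K_0$, and note that
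\begin{equation}\label{K}
K\asymp e^{-\kappa_1|t|},\qquad |K^{(l)}|\leq CK\ \ \mbox{for}\ l\leq2m-1,\qquad \int_\R K\,dt=(\kappa_1\cdots\kappa_m)^{-2}.
\end{equation}
By \eqref{P}, if a nonnegative function $F$ has spherical mean $r^{-ap}f(t)$, then $I\ast F$ has spherical mean $r^{-\mu/2}(K\ast f)(t)$.

The next lemma serves both the global and the local problem.

\begin{lem}\label{est}
Let $f\geq0$ be such that $w=K\ast f$ is finite. Let $v>0$ satisfy
$$
-v''+a^2v=cv,\qquad c\asymp wv^{p-2},\qquad f\asymp v^p\qquad\mbox{on}\ (-\infty,0].
$$
$(i)$ On $(-\infty,-1]$ the functions $|v'|/v$, $v$, $w$ and $c$ are bounded by a constant which depends only on $N$, $\mu$ and the constants in the hypothesis.

\noindent$(ii)$ If $s_n\to-\infty$ and $v(s_n)\to0$, then $c(s_n)\to0$.

\noindent$(iii)$ If $v(t)\to0$ as $t\to-\infty$, then $v(t)=O(e^{at})$ as $t\to-\infty$.
\end{lem}

\begin{proof}[\bf Proof.]
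$(i)$ The function $q=v'/v$ satisfies
\begin{equation}\label{ric}
q'=a^2-q^2-c<a^2-q^2 .
\end{equation}
Since $q$ does not blow up on $(-\infty,0]$, comparison gives $-a\coth(a|t|)\leq q(t)<a$. Integrating \eqref{ric}, we find $\int_{t-1}^tc\leq C$ for $t\leq-1$. On such an interval $v$ and $w$ vary by bounded factors, the latter by \eqref{K}. Hence $c\leq C$. Moreover $w\geq C^{-1}v^p$, so that $v^{2p-2}\leq Cc\leq C$, and $w\leq Ccv^{2-p}\leq C$.

$(ii)$ Fix $L\geq1$. By \eqref{K}, for large $n$,
$$
w(s_n)\leq C_Lv(s_n)^p+Ce^{-\kappa_1L}\big(w(s_n-L)+w(s_n+L)\big).
$$
By $(i)$ and the bounds on $q$,
$$
w(s_n\pm L)\leq Cv(s_n\pm L)^{2-p}\leq C\big(e^{(a+o(1))L}v(s_n)\big)^{2-p}.
$$
Since $\kappa_1-(2-p)a=2$, we obtain $\limsup c(s_n)\leq Ce^{-2L}$ with $C$ independent of $L$. Now let $L\to\infty$.

$(iii)$ Choose $\gamma<a$ with $p\gamma>\kappa_1$. By $(ii)$ we have $q'>\gamma^2-q^2$ on some half line $(-\infty,t_1]$. If $q<\gamma$ at a point of this half line, then comparison gives $\limsup_{t\to-\infty}q\leq-\gamma$, and $v$ is unbounded. So $q\geq\gamma$ there and $v=O(e^{\gamma t})$. It follows that
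$$
w(t)\leq Ce^{\kappa_1t}\int_\R e^{-\kappa_1s}f(s)ds=O(e^{\kappa_1t}).
$$
Also $v(t)\geq v(0)e^{at}$, because $q<a$. Hence $c=O(e^{2t})$. Integrating $(a-q)(a+q)=c+q'$ over $(-\infty,t_1]$, we see that $a-q$ is integrable there. This means that $e^{-at}v$ is bounded.
\end{proof}

For a radial positive solution of \eqref{sys2} in $\R^N\setminus\{0\}$ we define $v_i(t)=r^au_i$, $w_i(t)=r^{\mu/2}W_i$ and $c_i=w_iv_i^{p-2}$. Then
\begin{equation}\label{cyl}
-v_i''+a^2v_i=w_iv_i^{p-1}=c_iv_i,\qquad w_i=K\ast\big(\theta_iv_1^p+(1-\theta_i)v_2^p\big)\qquad\mbox{on}\ \R.
\end{equation}

\begin{cor}\label{bd}
We have $|v_i'|<av_i$. The functions $v_i$, $c_i$ and $w_i^{(l)}$, $l\leq2m-1$, are bounded on $\R$ by a constant independent of the solution. If the solution is not a bubble, then
\begin{equation}\label{nd}
\limsup_{t\to-\infty}(v_1+v_2)>0\qquad\mbox{and}\qquad\limsup_{t\to+\infty}(v_1+v_2)>0 .
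\end{equation}
\end{cor}

\begin{proof}[\bf Proof.]
The first claim follows from \eqref{ric}, which now holds on $\R$ for $v_i'/v_i$. Lemma \ref{est} applies to all translates of $v=v_1+v_2$, with $f=v^p$, and we have $c_i\asymp c$ and $w_i\asymp w$. Together with \eqref{K} this gives the bounds. If $v\to0$ at $-\infty$, then $u_1$ and $u_2$ are bounded near the origin by Lemma \ref{est}$(iii)$, and the solution is a bubble by Lemma \ref{sym}. For the other end, note that \eqref{cyl} is invariant under $t\mapsto-t$.
\end{proof}

Let $\cs$ be the set of profiles $v=r^au$ of the radial positive solutions of the scalar equation in $\R^N\setminus\{0\}$. In other words, $\cs$ is the set of positive solutions of $-v''+a^2v=(K\ast v^p)v^{p-1}$ on $\R$. By Corollary \ref{bd} and dominated convergence, $\cs\cup\{0\}$ is compact in $C^2_{\rm loc}(\R)$. The profiles of the radial bubbles are the translates of a multiple of $(\cosh t)^{-a}$, and we call them bubbles as well.

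\section{Uniqueness for a linear problem}

In this section we study the system
\begin{equation}\label{lin}
-z''+(h'+h^2+d)z=b\,\omega,\qquad P\omega=\sigma bz\qquad\mbox{on}\ \R .
\end{equation}
Here $\sigma\neq0$ is a constant, the functions $h\in C^1(\R)$ and $b,d\in C(\R)$ are bounded, $b>0$ and $d\geq0$. We write $Z=(z,z',\omega,\omega',\dots,\omega^{(2m-1)})\in\R^{2m+2}$.

Since $P$ is formally self-adjoint, there is an antisymmetric bilinear form $\Omega_P$ in the derivatives of order less than $2m$, with constant coefficients, such that $\Omega_P(\omega,\tilde\omega)'=\tilde\omega P\omega-\omega P\tilde\omega$. Its matrix is antitriangular with entries $\pm1$ on the antidiagonal, so it is nondegenerate. Differentiation shows that the symplectic form
\begin{equation}\label{Om}
\Omega(Z,\tilde Z)=z\tilde z'-z'\tilde z+\sigma^{-1}\Omega_P(\omega,\tilde\omega)
\end{equation}
is constant along any two solutions of \eqref{lin}.

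We also recall Birkhoff's theorem \cite{B}, \cite[Chapter 3]{Se}. Hilbert's distance between two vectors with positive entries is $\max_{i,j}\ln\frac{x_iy_j}{x_jy_i}$. An invertible matrix with nonnegative entries does not increase this distance. A matrix with entries in $[C^{-1},C]$ contracts it by a factor $\rho<1$ which depends only on $C$.

\begin{lem}\label{key}
Assume that, for some $\delta>0$, each of the two half lines contains infinitely many disjoint unit intervals on which $b\geq\delta$. Let $Z$ be a bounded solution of \eqref{lin}.

\noindent$(i)$ If $\sigma>0$ and $z(t_0)=z'(t_0)=0$ for some $t_0$, then $Z\equiv0$.

\noindent$(ii)$ If $\sigma<0$, then $Z\equiv0$.

\noindent If $\inf b>0$, the same conclusions hold for solutions of polynomial growth.
\end{lem}

\begin{proof}[\bf Proof.]
We may take $t_0=0$. Put $n=2m+2$, and let $k=m$ in case $(i)$ and $k=m+1$ in case $(ii)$.

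\vskip1mm
{\bf Step 1.} \emph{The $k$-th exterior power of the flow is positive.}
Let $\omega_1=\omega$ and $\omega_{j+1}=\kappa_j^2\omega_j-\omega_j''$, and define
$$
X_1=z,\qquad X_2=z'-hz,\qquad X_{2j+1}=(-1)^j\omega_j,\qquad X_{2j+2}=(-1)^j\omega_j'\qquad(1\leq j\leq m).
$$
Then $|X|\asymp|Z|$, and \eqref{lin} takes the form $X'=A(t)X$, namely
$$
\aligned
X_1'&=hX_1+X_2,& X_2'&=dX_1-hX_2+bX_3,\\
X_{2j+1}'&=X_{2j+2},& X_{2j+2}'&=\kappa_j^2X_{2j+1}+X_{2j+3}\qquad(1\leq j<m),\\
X_{n-1}'&=X_n,& X_n'&=\kappa_m^2X_{n-1}+(-1)^{k-1}|\sigma|bX_1 .
\endaligned
$$
Thus $A$ is tridiagonal, with positive superdiagonal and nonnegative subdiagonal, except for the corner entry $A_{n1}$, which has the sign $(-1)^{k-1}$.

Let $\Phi(t,s)$ be the evolution operator and $M(t,s)=\wedge^k\Phi(t,s)$. Then $\partial_tM=A^{[k]}M$, where $A^{[k]}$ is the derivation of $\wedge^k\R^n$ induced by $A$. We use the basis $e_{i_1}\wedge\dots\wedge e_{i_k}$, $i_1<\dots<i_k$. An off-diagonal entry of $A^{[k]}$ arises in one of two ways. Either an index $i$ is replaced by $i\pm1$, which needs no reordering, or the index $1$ is replaced by $n$, which produces the sign $(-1)^{k-1}$. Hence all off-diagonal entries are nonnegative.

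Regard a basis element as $k$ occupied sites in $\mathbb Z/n\mathbb Z$. The entries for a step $i\to i-1$ into an empty site are positive, and such steps lead from any configuration to any other. So $A^{[k]}$ is irreducible. By comparison with a constant irreducible matrix, $M(t,s)$ has positive entries for $t>s$. Moreover, the entries of $M(s+1,s)$ lie in $[C^{-1},C]$ whenever $b\geq\delta$ on $[s,s+1]$.

\vskip1mm
{\bf Step 2.} \emph{The $k$-th singular value tends to infinity.}
Let $s_1(t)\geq\dots\geq s_n(t)$ be the singular values of $\Phi=\Phi(t,0)$. Let $\nu(t)$ be the largest number of disjoint unit intervals in $[1,t]$ on which $b\geq\delta$. By Birkhoff's theorem, any two columns of $M=M(t,0)$ are within Hilbert distance $C\rho^{\nu(t)}$ for $t\geq1$. Hence every $2\times2$ minor of $M$ is at most $C\rho^{\nu(t)}\|M\|^2$ in absolute value. The two largest singular values of $M$ are $s_1\cdots s_k$ and $s_1\cdots s_{k-1}s_{k+1}$. Therefore
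$$
\frac{s_{k+1}}{s_k}=\frac{\|\wedge^2M\|}{\|M\|^2}\leq C\rho^{\nu(t)} .
$$
On the other hand, $z\tilde z'-z'\tilde z=X_1\tilde X_2-X_2\tilde X_1$, so the form \eqref{Om} has a constant matrix $J$ in the coordinates $X$. Its conservation gives $\Phi^{-1}=J^{-1}\Phi^TJ$. The $(m+1)$-st singular value of $\Phi^{-1}$ is $1/s_{m+2}$, and hence $s_{m+1}s_{m+2}\geq C^{-1}$. As $k\leq m+1$, also $s_ks_{k+1}\geq C^{-1}$. We conclude that
\begin{equation}\label{sk}
s_k(t)^2\geq C^{-1}\rho^{-\nu(t)}\qquad\mbox{for}\ t\geq1.
\end{equation}

{\bf Step 3.} \emph{Few sign changes force growth.}
Let $S(X)$ be the number of sign changes of a vector $X$ after its zero entries are discarded. We claim that
\begin{equation}\label{gr}
X(0)\neq0\ \ \mbox{and}\ \ S(X(0))\leq k-1\quad\Longrightarrow\quad|X(t)|\geq C^{-1}s_k(t)\ \ \mbox{for}\ t\geq1 .
\end{equation}
Split $\{1,\dots,n\}$ into $k$ consecutive nonempty blocks, on each of which $X(0)$ is nonnegative or nonpositive. There are nonzero vectors $g_1,\dots,g_k$ with nonnegative entries, supported in the respective blocks, whose span contains $X(0)$. Then $\xi=g_1\wedge\dots\wedge g_k$ is nonzero and has nonnegative coordinates. Also $\xi=X(0)\wedge\eta$ for some $\eta\in\wedge^{k-1}\R^n$. The vector $M(1,0)\xi$ has positive entries and the matrix $M(t,1)$ has nonnegative entries. Consequently
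$$
s_1\cdots s_k=\|M(t,0)\|\leq C\|M(t,1)\|\leq C|M(t,0)\xi|=C\big|X(t)\wedge(\wedge^{k-1}\Phi)\eta\big|\leq C|X(t)|\,s_1\cdots s_{k-1},
$$
which proves \eqref{gr}.

\vskip1mm
{\bf Step 4.} \emph{Reversal of time.}
The pair $(z(-t),\omega(-t))$ solves a system of the form \eqref{lin}, with coefficients $-h(-t)$, $b(-t)$, $d(-t)$ and the same $\sigma$. Its initial vector is given by $\check X_i=(-1)^{i-1}X_i(0)$. Suppose that $X(0)\neq0$. Two consecutive nonzero entries, in positions $i<i'$, contribute at most $i'-i$ to $S(X(0))+S(\check X)$. This sum is therefore at most $n-1=2k-1$ in case $(ii)$. In case $(i)$ we have $X_1(0)=X_2(0)=0$, and the sum is at most $n-3=2k-1$.

In both cases one of the two vectors has at most $k-1$ sign changes. By \eqref{sk} and \eqref{gr}, $Z$ is unbounded on one of the half lines. If $\inf b>0$, we may take $\delta=\inf b$, and the growth is exponential. This contradiction completes the proof.
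\end{proof}

We now check that the differences which interest us satisfy \eqref{lin}.

\begin{cor}\label{uni}
$(i)$ Let $v_1,v_2\in\cs$, where $v_1$ is not a bubble. If $v_1(t_0)=v_2(t_0)$ and $v_1'(t_0)=v_2'(t_0)$ for some $t_0$, then $v_1\equiv v_2$.

\noindent$(ii)$ If $p=2$, every positive solution of \eqref{cyl} with the property \eqref{nd} satisfies $v_1\equiv v_2$.

\noindent$(iii)$ Let $v\in\cs$ with $\inf v>0$, and let $c=(K\ast v^p)v^{p-2}$. A solution $Z$ of
\begin{equation}\label{jac}
-z''+\big(a^2-(p-1)c\big)z=v^{p-1}\omega,\qquad P\omega=pv^{p-1}z
\end{equation}
which has polynomial growth and satisfies $z(0)=z'(0)=0$ vanishes identically.
\end{cor}

\begin{proof}[\bf Proof.]
In $(i)$ let $w_i=K\ast v_i^p$, and in $(ii)$ let $w_i$ be as in \eqref{cyl}. In both cases $-v_i''+a^2v_i=w_iv_i^{p-1}=c_iv_i$, and Corollary \ref{bd} applies. Put $z=v_1-v_2$, $\omega=w_1-w_2$ and $q_i=v_i'/v_i$. With $v^s=sv_1+(1-s)v_2$ and $w^s=sw_1+(1-s)w_2$, define
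$$
b=\int_0^1(v^s)^{p-1}ds,\qquad \bar c=(p-1)\int_0^1w^s(v^s)^{p-2}ds .
$$
Then
$$
-z''+(a^2-\bar c)z=b\,\omega,\qquad v_1^p-v_2^p=pbz .
$$
Hence $P\omega=\sigma bz$, where $\sigma=p>0$ in $(i)$ and $\sigma=2(\theta_1-\theta_2)<0$ in $(ii)$.

Since $p\leq2$, we have $w^s(v^s)^{p-2}\leq s^{p-1}c_1+(1-s)^{p-1}c_2$. Integration gives $0\leq\bar c\leq\frac{p-1}{p}(c_1+c_2)\leq\frac12(c_1+c_2)$. Let $h=\frac12(q_1+q_2)$. Using $q_i'=a^2-q_i^2-c_i$, we find
\begin{equation}\label{d}
d:=a^2-\bar c-h'-h^2=\tfrac12(c_1+c_2)-\bar c+\tfrac14(q_1-q_2)^2\geq0 .
\end{equation}
So $(z,\omega)$ solves \eqref{lin}, and $h$, $b$, $d$ and $Z$ are bounded. Finally $b\geq\frac1p\max\{v_1,v_2\}^{p-1}$ and $|v_i'|<av_i$, so that \eqref{nd} provides the intervals required in Lemma \ref{key}. This proves $(i)$ and $(ii)$.

For $(iii)$, apply the last statement of Lemma \ref{key} with $h=v'/v$, $d=(2-p)c$, $b=v^{p-1}$ and $\sigma=p$.
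\end{proof}

\section{Classification of singular solutions}

The pairs $(v,K\ast v^p)$, $v\in\cs$, are exactly the bounded solutions with $v>0$ of
\begin{equation}\label{ode}
-v''+a^2v=wv^{p-1},\qquad Pw=v^p .
\end{equation}
Indeed, $Pw=0$ has no nonzero bounded solution. We regard \eqref{ode} as an analytic autonomous system for $Y=(v,v',w,\dots,w^{(2m-1)})$ in $\{v>0\}$. Let $Q(w)$ be the quadratic form in $w,\dots,w^{(2m-1)}$ such that $Q(w)'=w'Pw$ for every function $w$, and set
$$
H(Y)=\frac12(v')^2-\frac{a^2}{2}v^2+\frac1p\,wv^p-\frac1p\,Q(w).
$$
Polarizing the identity for $Q$, we get $\big(\omega Pw-dQ(w)\omega\big)'=\omega Pw'-w'P\omega$, so the expression in brackets is $\Omega_P(w',\omega)$. It follows that, along \eqref{ode},
\begin{equation}\label{dH}
dH(Y)Z=\Omega(Y',Z)\qquad\mbox{for all}\ Z\in\R^{2m+2},
\end{equation}
where $\Omega$ is given by \eqref{Om} with $\sigma=p$. Thus \eqref{ode} is a Hamiltonian system.

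The only constant in $\cs$ is $\eps_*=(a\kappa_1\cdots\kappa_m)^{1/(p-1)}$. The corresponding equilibrium $Y_*$ has energy
$$
H_*=-\frac{p-1}{2p}a^2\eps_*^2<0 .
$$
A number $i\xi$ with $\xi\in\R$ is an eigenvalue of the linearization at $Y_*$ if and only if
\begin{equation}\label{disp}
\big(\xi^2+(2-p)a^2\big)\prod_{j=1}^m(\xi^2+\kappa_j^2)=pa^2\prod_{j=1}^m\kappa_j^2 .
\end{equation}
The left side has positive derivative with respect to $\xi^2$, and at $\xi=0$ it is smaller than the right side. So the spectrum on the imaginary axis consists of one simple pair $\pm i\xi_0\neq0$. By the Lyapunov centre theorem \cite{MHO}, every neighbourhood of $Y_*$ contains a nonconstant periodic orbit.

Suppose that a nonconstant $v\in\cs$ attains its supremum at some point. There $a^2v\leq wv^{p-1}<v^{2p-1}\int K$. The reverse inequalities hold at a point where the infimum is attained. Hence
\begin{equation}\label{mm}
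\max v>\eps_*\qquad\mbox{and}\qquad\min v<\eps_*
\end{equation}
whenever these extrema exist.

\begin{lem}\label{per}
Let $v\in\cs$ be neither a bubble nor constant. Then the critical points of $v$ form a set $t_0+L\mathbb Z$ with $L>0$, and $v$ is even about each of them. In particular, $v$ has least period $2L$.
\end{lem}

\begin{proof}[\bf Proof.]
If $v'(t_0)=0$, then $v(t)=v(2t_0-t)$ by Corollary \ref{uni}$(i)$. So the set of critical points is closed and invariant under the reflection in any of its points. It is not the whole line. If it contains two points, it is therefore of the form $t_0+L\mathbb Z$, and we are done.

Otherwise $v$ is monotone for large $t$, and its limit at $+\infty$ is positive by \eqref{nd}. By compactness this limit is a constant solution, so $(v,v')\to(\eps_*,0)$. Consider the trace in the $(v,v')$-plane of a nonconstant periodic element $\tilde v\in\cs$. By what we have just proved, it consists of a graph over $[\min\tilde v,\max\tilde v]$ in the upper half plane and of the mirror image of this graph. By \eqref{mm} it encloses $(\eps_*,0)$. We can choose $\tilde v$ so close to $\eps_*$ that some point of the trace of $v$ lies outside this curve. Then the two traces meet, and $v$ is a translate of $\tilde v$ by Corollary \ref{uni}$(i)$. This is a contradiction.
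\end{proof}

\begin{lem}\label{fam}
For each $\eps\in(0,\eps_*]$ there is exactly one $v_\eps\in\cs$ with $v_\eps(0)=\eps$ and $v_\eps'(0)=0$. For $\eps<\eps_*$ it is periodic, its minimum is $\eps$, and both $v_\eps$ and its least period $T_\eps$ depend analytically on $\eps$.
\end{lem}

\begin{proof}[\bf Proof.]
By \eqref{mm} such a function is not a bubble, so uniqueness follows from Corollary \ref{uni}$(i)$. In particular $v_{\eps_*}\equiv\eps_*$. If $\eps<\eps_*$, then Lemma \ref{per} and \eqref{mm} show that $v_\eps$ is periodic with minimum $\eps$.

Let $E$ be the set of $\eps\in(0,\eps_*)$ for which $v_\eps$ exists. It is not empty, since periodic orbits exist. It is closed in $(0,\eps_*)$ by the compactness of $\cs\cup\{0\}$. It remains to show that $E$ is open and that the dependence on $\eps$ is analytic.

Let $\pi Y\in\R^{m+1}$ be the vector of the derivatives of odd order. A solution of \eqref{ode} is even about $s$ if and only if $\pi Y(s)=0$. The initial data with $\pi Y(0)=0$ and $v(0)=\eps$ depend on a further parameter $\eta\in\R^m$. We solve
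$$
\pi Y(L;\eps,\eta)=0
$$
for $(\eta,L)\in\R^{m+1}$, near the values given by some $v=v_{\eps_0}$ and $L=T_{\eps_0}/2$. An element of the kernel of the derivative with respect to $(\eta,L)$ consists of a number $\lambda$ and an even solution $Z$ of \eqref{jac}, such that
$$
z(0)=z'(0)=0,\qquad \pi\big(Z(L)+\lambda Y'(L)\big)=0.
$$
The solutions $(z,\omega)(t)-(z,\omega)(2L-t)$ and $-2\lambda(v',w')(t)$ of \eqref{jac} are odd about $L$ and have the same data at $L$. Hence they coincide. As $(z,\omega)$ is even, this gives $Z(t)-Z(t-2L)=-2\lambda Y'(t)$, so $Z$ grows at most linearly. By Corollary \ref{uni}$(iii)$ we have $Z\equiv0$, and then $\lambda=0$.

The implicit function theorem now gives an analytic family of solutions which are even about $0$ and about $L(\eps)$. They are positive and periodic, so they belong to $\cs$. Since $v_{\eps_0}''(0)$ and $v_{\eps_0}''(T_{\eps_0}/2)$ are nonzero by Corollary \ref{uni}$(iii)$ applied to translates of $v_{\eps_0}'$, these solutions have no critical point in $(0,L(\eps))$ for $\eps$ near $\eps_0$. Thus $T_\eps=2L(\eps)$.
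\end{proof}

\begin{proof}[\bf Proof of Theorems \ref{T1} and \ref{T2}.]
By Lemma \ref{sym}, a positive solution of \eqref{eq} in $\R^N\setminus\{0\}$ which is not a bubble is radial. Its profile is constant or, by Lemma \ref{per}, periodic. After a translation it has its minimum at $0$, and then it equals some $v_\eps$ by \eqref{mm} and Lemma \ref{fam}. Conversely, every $v_\eps$ defines a solution. This proves Theorem \ref{T1}.

Consider a positive solution of \eqref{sys2} with $p=2$ which is not a bubble. It is radial by Lemma \ref{sym} and satisfies \eqref{nd} by Corollary \ref{bd}. Then $u_1=u_2$ by Corollary \ref{uni}$(ii)$, and Theorem \ref{T2} follows from Theorem \ref{T1}.
\end{proof}

Let $Y_\eps$ be the orbit of \eqref{ode} which corresponds to $v_\eps$.

\begin{lem}\label{flo}
For $\eps<\eps_*$, the solutions of \eqref{jac} with $v=v_\eps$ that have polynomial growth are spanned by $Y_\eps'$ and $\partial_\eps Y_\eps$. The Floquet multiplier $1$ has algebraic multiplicity two, and no other multiplier lies on the unit circle. Moreover, $\eps\mapsto H(Y_\eps)$ is a decreasing bijection from $(0,\eps_*]$ onto $[H_*,0)$.
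\end{lem}

\begin{proof}[\bf Proof.]
Put $Z_1=Y_\eps'$ and $Z_2=\partial_\eps Y_\eps$. The solution $Z_1$ is periodic, and $Z_2(t+T_\eps)=Z_2(t)-\frac{dT_\eps}{d\eps}Z_1(t)$. They are independent, because $Z_1\neq0$, $z_1(0)=0$ and $z_2(0)=1$. By Corollary \ref{uni}$(iii)$, the space of solutions of polynomial growth has dimension at most two. This space is the sum of the generalized eigenspaces of the multipliers of modulus one, which proves the first two claims.

A symplectic form is nondegenerate on the generalized eigenspace for the eigenvalue $1$ of a symplectic matrix. Hence, by \eqref{dH},
$$
\frac{d}{d\eps}H(Y_\eps)=\Omega(Z_1,Z_2)\neq0\qquad\mbox{for}\ 0<\eps<\eps_* .
$$
As $\eps\to0$, the bound $v_\eps\leq\min\{C,\eps e^{a|t|}\}$ gives $Y_\eps(0)\to0$, and so $H(Y_\eps)\to0$. As $\eps\to\eps_*$, compactness and uniqueness give $Y_\eps(0)\to Y_*$. The last claim follows.
\end{proof}

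\begin{proof}[\bf Proof of Theorem \ref{T3}.]
We may assume that $\tau=0$. Write $v=v_\eps$, $b=v^{p-1}$ and $c=(K\ast v^p)v^{p-2}$. Let $z$ and $\omega$ be the coefficients of a spherical harmonic of degree $\ell$ in $r^a\varphi$ and in $p\,r^{\mu/2}I\ast(u^{p-1}\varphi)$. They have polynomial growth, and by \eqref{P}
\begin{equation}\label{ell}
-z''+(a+\ell)^2z=(p-1)cz+b\,\omega,\qquad P_\ell\,\omega=pbz .
\end{equation}
For $\ell=0$ this is \eqref{jac}, and the derivatives contained in $Z$ also have polynomial growth. The space of such solutions has dimension two, by Lemma \ref{flo} if $\eps<\eps_*$ and by \eqref{disp} if $\eps=\eps_*$.

Let $\ell\geq1$ and $G_\ell=\frac{1}{2(a+\ell)}e^{-(a+\ell)|t|}$. Any solution of \eqref{ell} with $|z|+|\omega|=O(e^{|t|})$ satisfies
$$
z=\mathcal T_\ell z:=G_\ell\ast\big((p-1)cz+pb\,K_\ell\ast(bz)\big).
$$
The kernel of $\mathcal T_\ell$ is positive and does not exceed that of $\mathcal T_1$. Differentiating the equations for $u$ and $I\ast u^p$ with respect to $x_1$, we see that $\phi_-=e^{-t}(av-v')$ is the first component of such a solution with $\ell=1$. So is $\phi_-(-t)$, because $v$ is even. Thus $\phi(t)=\phi_-(t)+\phi_-(-t)$ satisfies $\mathcal T_1\phi=\phi$. Since $|v'|<av$ and $v$ is periodic, $\phi\geq C^{-1}e^{|t|}$.

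If $z\not\equiv0$, then $|z|/\phi$ tends to zero at both ends and attains a positive maximum $\Lambda$. At a maximum point,
$$
\Lambda\phi=|z|\leq\mathcal T_1|z|<\Lambda\mathcal T_1\phi=\Lambda\phi,
$$
which is absurd. Hence $\varphi$ is radial.
\end{proof}

\section{Asymptotic behaviour near an isolated singularity}

We start from the following result of Andrade, Feng, Piccione and Yang. Here $\bar u$ denotes the spherical mean of $u$.

\begin{Prop}[{\cite[Theorem 1.4]{AFPY}}]\label{as}
Let $N\geq3$ and $0<\mu<N$. Every positive solution of \eqref{loc} satisfies $u(x)=O(|x|^{-a})$ and $u(x)=\bar u(|x|)(1+O(|x|))$ as $x\to0$.
\end{Prop}

After a dilation we may assume that $R>1$ and that $\frac12\leq u/\bar u\leq2$ for $|x|\leq1$. Put $V(t,\vartheta)=r^au(r\vartheta)$. Let $F=V^p$ for $t<\ln R$ and $F=0$ otherwise. Define
$$
\mathcal K(t,\vartheta,\vartheta')=C_0(2\cosh t-2\vartheta\cdot\vartheta')^{-\mu/2},\qquad
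\mathcal W(t,\vartheta)=\int_\R\int_{\Sp}\mathcal K(t-s,\vartheta,\vartheta')F(s,\vartheta')d\vartheta'ds .
$$
Then \eqref{loc} becomes
\begin{equation}\label{V}
-V_{tt}-\Delta_\vartheta V+a^2V=\mathcal WV^{p-1}\qquad\mbox{for}\ t<\ln R .
\end{equation}
Let $v$, $w$ and $f$ be the spherical means of $V$, $\mathcal W$ and $F$. We have $w=K\ast f$, and Proposition \ref{as} gives
\begin{equation}\label{pert}
-v''+a^2v=wv^{p-1}\big(1+O(e^t)\big),\qquad Pw=f=v^p\big(1+O(e^t)\big)\qquad\mbox{as}\ t\to-\infty .
\end{equation}
The hypotheses of Lemma \ref{est} hold. Moreover, $F\asymp f$ for $t\leq0$ and $\mathcal K\asymp K$ for $|t|\geq1$. Hence $\mathcal W\asymp w$ and $\mathcal WV^{p-2}\asymp c$ for $t\leq-1$.

To obtain a lower bound we evaluate a Pohozaev invariant at the necks of the solution, as in \cite{CGS,KMPS}. Its nonlocal part has a favourable sign.

\begin{lem}\label{low}
We have $\liminf_{t\to-\infty}v(t)>0$.
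\end{lem}

\begin{proof}[\bf Proof.]
Since $u$ is unbounded near the origin, Lemma \ref{est}$(iii)$ shows that $\limsup_{t\to-\infty}v>0$. If the lemma fails, there are local minimum points $s_n\to-\infty$ of $v$ with $v(s_n)\to0$. By Lemma \ref{est}$(ii)$, $c(s_n)\to0$.

The functions $V(s_n+\cdot,\cdot)/v(s_n)$ are locally bounded. By \eqref{V} they solve linear equations with bounded coefficients, so a subsequence converges in $C^1_{\rm loc}$. The limit does not depend on $\vartheta$, by Proposition \ref{as}. At $t=0$ it has value $1$ and derivative $0$.

For $s\leq-1$ define
$$
D(s)=-\int_{-\infty}^s\int_s^{\infty}\int_{\Sp}\int_{\Sp}\mathcal K_t(t'-t,\vartheta,\vartheta')F(t,\vartheta)F(t',\vartheta')\,d\vartheta\,d\vartheta'dt'dt
$$
and
$$
\mathcal P(s)=\int_{\Sp}\Big(\frac12\big(V_t^2-|\nabla_\vartheta V|^2-a^2V^2\big)+\frac1p\mathcal WV^p\Big)(s,\vartheta)\,d\vartheta-\frac1pD(s).
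$$
The kernel $\mathcal K_t$ is locally integrable on the cylinder, because $\mu+1<N$, and it decays like $e^{-\kappa_1|t|}$. The function $F$ is bounded for $t\leq0$ and integrable over $t>0$. So $D$ is finite. Since $\mathcal K_t$ is odd in $t$ and negative for $t>0$, we have
$$
D\geq0,\qquad D'(s)=\int_{\Sp}F\,\mathcal W_t\,d\vartheta .
$$
Together with \eqref{V} this shows that $\mathcal P$ is constant.

Now $F(s_n+\cdot,\cdot)\to0$ locally uniformly, and dominated convergence gives $D(s_n)\to0$. The other terms of $\mathcal P(s_n)$ are $O(v(s_n)^2)$. Therefore $\mathcal P\equiv0$. On the other hand, $D\geq0$ and $\mathcal WV^p\leq Ccv^2$, so that
$$
\mathcal P(s_n)\leq|\Sp|\,v(s_n)^2\Big(-\frac{a^2}{2}+o(1)\Big)<0
$$
for large $n$. This is a contradiction.
\end{proof}

We also need a standard fact about hyperbolic recursions.

\begin{lem}\label{hyp}
Let $\mathcal L$ be a matrix with no eigenvalue on the unit circle. If $y_k\to0$ and
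$$
|y_{k+1}-\mathcal Ly_k|\leq C(|y_k|^2+\rho^k)
$$
for some $\rho\in(0,1)$, then $y_k$ decays exponentially.
\end{lem}

\begin{proof}[\bf Proof.]
Increase $\rho<1$ if necessary. The variation of constants formula for bounded sequences gives
$$
|y_k|\leq C\rho^{k-k_1}+C\sum_{j\geq k_1}\rho^{|k-j|}\big(|y_j|^2+\rho^j\big)\qquad\mbox{for}\ k\geq k_1,
$$
with $C$ independent of $k_1$. Fix $\rho_1\in(\rho,1)$. For $\delta>0$ the number $\Lambda_\delta=\sup_{k\geq k_1}|y_k|/(\rho_1^k+\delta)$ is finite, and
$$
\Lambda_\delta\leq C(k_1)+C\Lambda_\delta\sup_{j\geq k_1}|y_j|.
$$
Choose $k_1$ so large that the last term can be absorbed, and let $\delta\to0$.
\end{proof}

\begin{proof}[\bf Proof of Theorem \ref{T4}.]
We repl’ace $t$ by $-t$, so that the singularity is at $t=+\infty$. By Lemmas \ref{est} and \ref{low} and by \eqref{K}, the vector $Y=(v,v',w,\dots,w^{(2m-1)})$ stays for large $t$ in a compact subset of $\{v>0\}$. By \eqref{pert} it solves \eqref{ode} up to an error $O(e^{-t})$. Hence
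\begin{equation}\label{Hinf}
H(Y(t))=H_\infty+O(e^{-t})
\end{equation}
for some constant $H_\infty$. Every limit of translates $Y(t_n+\cdot)$, $t_n\to+\infty$, is a bounded solution of \eqref{ode} with $\inf v>0$ and energy $H_\infty$. By Theorem \ref{T1} and Lemma \ref{flo}, all these limits are translates of the same $Y_\eps$. So the distance from $Y(t)$ to the orbit of $Y_\eps$ tends to zero. We distinguish two cases.

\vskip1mm
{\bf Case 1.} $\eps<\eps_*$. Take a small section transversal to the orbit at $Y_\eps(0)$. By \eqref{dH}, the differential of $H$ restricted to the section does not vanish. We can therefore use coordinates $(H-H_\infty,y)\in\R\times\R^{2m}$ on it, centred at $Y_\eps(0)$. By Lemma \ref{flo}, the linearization $\mathcal L$ of the return map of \eqref{ode} in the level $H=H_\infty$ has no eigenvalue on the unit circle.

Let $t_k$ be the successive large times at which $Y$ crosses the section, and let $y_k$ be the coordinates of the crossing points. Then $y_k\to0$. Gronwall's inequality and \eqref{Hinf} give
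$$
y_{k+1}=\mathcal Ly_k+O\big(|y_k|^2+e^{-t_k}\big),\qquad t_{k+1}-t_k=T_\eps+O\big(|y_k|+e^{-t_k}\big).
$$
By Lemma \ref{hyp}, $y_k$ decays exponentially. It follows that $t_k-kT_\eps$ converges exponentially to some $\tau$. Using Gronwall's inequality once more on each interval $[t_k,t_{k+1}]$, we get $Y(t)=Y_\eps(t-\tau)+O(e^{-\gamma t})$ for some $\gamma>0$.

\vskip1mm
{\bf Case 2.} $\eps=\eps_*$. Write $Y-Y_*=y^c+y^h$, according to the centre and the hyperbolic subspace of the linearization at $Y_*$. The centre subspace is a symplectic plane on which the linear flow has the eigenvalues $\pm i\xi_0$. So the Hessian of $H$ at $Y_*$ is definite on it. Since $H_\infty=H_*$ and $Y\to Y_*$, Taylor's formula and \eqref{Hinf} give
$$
|y^c|^2\leq C\big(|y^h|^2+e^{-t}\big)
$$
for large $t$. Consequently $y^h(k+1)=\mathcal Ly^h(k)+O(|y^h(k)|^2+e^{-k})$, where $\mathcal L$ is the time-one map of the linear flow on the hyperbolic subspace. By Lemma \ref{hyp}, $y^h(k)$ decays exponentially, and hence so does $Y(t)-Y_*$.

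\vskip1mm
We return to the original variable $t$ and recall that $v_\eps$ is even and at least $\eps$. In both cases $v(t)=v_\eps(t+\tau)(1+O(e^{\gamma t}))$ as $t\to-\infty$, where we may take $\gamma\leq1$. The theorem now follows from Proposition \ref{as}.
\end{proof}

\end{document}
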